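\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\ran}{ran}
\newcommand{\C}{\mathbb C}\newcommand{\HH}{\mathcal H}\newcommand{\KK}{\mathcal K}
\newcommand{\MM}{\mathcal M}\newcommand{\OO}{\mathcal O}
\newcommand{\dom}{\trianglerighteq}

\begin{document}
\title{Norm closures of orbits of Dynkin diagrams of bounded operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Niemiec described the norm closure of the orbit $\{GAL^{-1}\}$ of one bounded
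Hilbert space operator by three cardinals and a binary number. We solve the same
problem for diagrams of operators shaped by an arbitrary Dynkin quiver, with no
assumption on dimensions or ranges. Each closure is determined by finitely many
cardinals, and closures are compared by means of a fixed finite system of linear
equations in cardinals. We also estimate the distance to an orbit, and show that
the Dynkin quivers are the only connected quivers with countably many orbit
closures in separable spaces.
\end{abstract}
\maketitle

\section{Introduction}

Let $Q$ be a finite quiver. A \emph{Hilbert representation} $X$ of $Q$ consists
of a Hilbert space $X_i$ for each vertex $i$ and a bounded operator
$X_a\colon X_i\to X_j$ for each arrow $a\colon i\to j$. Families $(G_i)$ of
invertible operators act on representations by $X_a\mapsto G_jX_aG_i^{-1}$. For
the quiver $A_2$, which has one arrow, this is the action $A\mapsto GAL^{-1}$ on
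single operators. Niemiec \cite[Theorem 3.9]{N} determined the norm closures of
its orbits in spaces of any dimension. His theorem includes the descriptions of
the closure of the invertible group in \cite{IK,Bou}.

For Dynkin quivers and finite-dimensional spaces, orbit closures are known from
the work of Abeasis and Del Fra \cite{AD}, Riedtmann \cite{Ri} and Bongartz
\cite{Bo}. In infinite dimensions the orbits themselves are poorly understood.
Enomoto and Watatani \cite{EW1,EW2} leave open whether a Dynkin quiver, in
particular the one describing three subspaces, can have an infinite-dimensional
indecomposable Hilbert representation. The Hilbert space version of Gabriel's
theorem in \cite{KR} concerns only locally scalar representations and unitary
equivalence. The loop quiver, which is not Dynkin, leads to similarity orbits
\cite{AHV}. For Dynkin quivers with more than one arrow we know of no earlier
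solution to the following problem.
\begin{quote}
\emph{For two Hilbert representations of a Dynkin quiver, decide by numerical
data whether one is a norm limit of representations in the orbit of the other.}
\end{quote}
Theorem~\ref{thm:main} solves it for all the types $A_n,D_n,E_6,E_7,E_8$, all
orientations and all dimensions. Let $N$ be the number of positive roots. To $X$
and $t>0$ we attach $N$ cardinals $\mu(X,t)$, which are dimensions of spectral
subspaces (Definition~\ref{def:mu}). Such tuples are compared by a relation
$\dom$, given by an explicit finite system of linear equations
(Definition~\ref{def:dom}). Then $Y$ is in the closure of the orbit of $X$ iff
for each small $t$ we have $\mu(X,s)\dom\mu(Y,t)$ for all small $s$. The function
$\mu(X,\cdot)$ can moreover be replaced by $2N$ cardinals.

The case $Q=A_2$ is Niemiec's theorem, which we sharpen to an exact distance
formula in Section~\ref{sec:one}. The general case does not follow by applying
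that theorem to the operators of the diagram and their products, nor by taking
direct sums of finite-dimensional degenerations (Examples~\ref{exm:chain}
and~\ref{exm:D4}). The restriction to Dynkin quivers cannot be relaxed
(Theorem~\ref{thm:gabriel}).

Several tools are borrowed. Spectral truncation and the set $\Lambda(X)$ below
are modelled on \cite{N}. Reflection functors come from \cite{BGP} and were used
for Hilbert representations in \cite{EW1}. Describing degenerations by extensions
and by directed filtrations is standard in finite dimensions \cite{Bo,Re}. The
choice of basis in Lemma~\ref{lem:cut} is a form of the reduction to row- and
column-finite matrices in \cite{GMM}. The proof of Proposition~\ref{pro:sig} is
in the spirit of the pumping arguments for vector addition systems (cf.\
\cite{LS}).

\textbf{Notation.} All spaces are complex, and the dimension of a Hilbert space
is its Hilbert dimension. The representations on a fixed family $\HH=(\HH_i)$ form
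a Banach space $\Rep(\HH)$ with the norm $\|X\|=\max_a\|X_a\|$. The orbit of $X$
is $\OO(X)$. We write $X\cong Y$, and call $X$ and $Y$ \emph{similar}, if they
are intertwined by a family of bounded invertible operators. We write
$X\succeq Y$ if $Y$ is a norm limit of representations similar to $X$. This
relation is transitive and respects finite direct sums. On $\Rep(\HH)$ it means
$Y\in\overline{\OO(X)}$. A \emph{module} is a representation in vector spaces
without topology. It is \emph{countable} if its algebraic dimension is at most
$\aleph_0$. The direct sum of $\alpha$ copies of a module $V$ is $V^{(\alpha)}$.
Numbers of results in \cite{N} refer to the arXiv version.

\section{Split representations}

Until the end of Section~\ref{sec:main}, $Q$ is a Dynkin quiver. Let $i$ be a
sink, and let $\sigma_iQ$ be obtained by reversing the arrows at $i$. If $X$ and
$Z$ are representations of $Q$ and $\sigma_iQ$, their arrows at $i$ assemble to
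maps
\[
h_X\colon\bigoplus_{j\to i}X_j\to X_i,\qquad
g_Z\colon Z_i\to\bigoplus_{j\to i}Z_j .
\]
We call $X$ \emph{linked} with $Z$ if they have the same spaces and maps away
from $i$, $g_Z$ is injective, $h_X$ is surjective and $\ran g_Z=\ker h_X$. For
linked Hilbert representations, $Z$ determines $X$ up to similarity, by the open
mapping theorem. The \emph{reflection} $F_iX$ is the representation of
$\sigma_iQ$ in which $X_i$ is replaced by $\ker h_X$ and $g$ is the inclusion.

The following facts are classical. See \cite{Ga,BGP} and \cite[\S4]{Lu} for (a)
and (b), and \cite{RT,Az} for (c).

\begin{thm}\label{thm:classical}
The indecomposable finite-dimensional modules can be listed as $M_1,\dots,M_N$,
and one can choose sinks $i_k$ of the quivers $Q^1=Q$,
$Q^{k+1}=\sigma_{i_k}Q^k$ \textup($1\le k\le N$\textup), so that the following
holds with $M_l^1=M_l$ and $M_l^{k+1}=F_{i_k}M_l^k$.
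\begin{enumerate}[\upshape(a)]
\item $M_k^k$ is the simple module $S_k$ at the vertex $i_k$, and $M_l^k$ is
linked with $M_l^{k+1}$ for $k<l$.
\item $\End M_k=\C$, $\Hom(M_l,M_k)=0$ for $k<l$, and $\Ext^1(M_k,M_l)=0$ for
$k\le l$.
\item Every module $V$ is isomorphic to $\bigoplus_kM_k^{(m_k)}$ for a unique
tuple of cardinals $[V]=(m_1,\dots,m_N)$.
\end{enumerate}
\end{thm}

Reflections commute with direct sums and $F_{i_k}S_k=0$. Hence
\begin{equation}\label{eq:kill}
F_{i_N}\cdots F_{i_1}V=0\quad\text{for every module }V.
\end{equation}
Recall also that, for modules $U$ and $V$, the map
\begin{equation}\label{eq:delta}
\bigoplus_i\Hom(U_i,V_i)\to\bigoplus_{a\colon i\to j}\Hom(U_i,V_j),\qquad
(\eta_i)\mapsto(\eta_jU_a-V_a\eta_i),
\end{equation}
has kernel $\Hom(U,V)$ and cokernel $\Ext^1(U,V)$.

An $N$-tuple of cardinals will be called a \emph{type}. Types are added
coordinatewise, and $e_1,\dots,e_N$ are the unit types. A Hilbert representation
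is \emph{split of type $m$} if it is similar to
\[
M(m)=\bigoplus_{k=1}^NM_k\otimes\ell^2(m_k).
\]
We abbreviate $M(m)\succeq M(n)$ to $m\succeq n$.

If $U$ is a closed subrepresentation of $X$, conjugation by
$\varepsilon I_U\oplus I_{U^\perp}$ with $\varepsilon\to0$ shows that
\begin{equation}\label{eq:sub}
X\succeq U\oplus X/U .
\end{equation}
Call a representation $T$ on the spaces of $M(n)$ \emph{$n$-triangular} if, for
each $k$, the operators of $T-M(n)$ map the $k$th summand into the sum of the
summands with smaller indices.

\begin{lem}\label{lem:tri}
$X\succeq M(n)$ iff $X$ is similar to an $n$-triangular representation. The set
of all such $X$ is open in every $\Rep(\HH)$.
\end{lem}
\begin{proof}
By \eqref{eq:sub}, $T\succeq M(n)$ for every $n$-triangular $T$. For the
remaining claims it suffices to show that every representation close enough to
$M(n)$ is similar to an $n$-triangular one.

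Consider the smooth map $(G,T)\mapsto G\cdot T$, where $G=(G_i)$ is invertible
and $T$ is $n$-triangular. Its derivative at $(I,M(n))$ is
$(\eta,\zeta)\mapsto\delta\eta+\zeta$. Here $\zeta$ has arbitrary blocks from the
$k$th to the $l$th summand for $l<k$, and $\delta$ acts blockwise. On the block
from the $k$th to the $l$th summand, $\delta$ is the map \eqref{eq:delta} for
$(M_k,M_l)$, tensored with the identity of
$\mathcal B(\ell^2(n_k),\ell^2(n_l))$. This is onto for $k\le l$ by
Theorem~\ref{thm:classical}(b). So the derivative is onto. By Graves' theorem
\cite{Gr}, the image of a $C^1$ map between Banach spaces whose derivative at a
point is onto contains a neighbourhood of the value at that point.
\end{proof}

\section{Spectral types}

In this section we approximate an arbitrary representation by split ones. A
vertex has at most three neighbours, so $\|h_X\|\le2\|X\|$ and
$\|g_Z\|\le2\|Z\|$, and likewise for differences.

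\begin{lem}\label{lem:link}
Let $X$ and $Z$ be linked Hilbert representations. Let $g^\dagger$ be a bounded
left inverse of $g=g_Z$, and $h^\dagger$ a bounded right inverse of $h=h_X$.
\begin{enumerate}[\upshape(a)]
\item If $\|Z'-Z\|\le\varepsilon$ and $4\varepsilon\|g^\dagger\|\le1$, then some
$X'$ with $\|X'-X\|\le\varepsilon\max(1,4\|h\|\|g^\dagger\|)$ is linked with $Z'$.
\item If $\|X'-X\|\le\varepsilon$ and $4\varepsilon\|h^\dagger\|\le1$, then $X'$
is linked with some $Z'$ with
$\|Z'-Z\|\le\varepsilon\max(1,4\|g\|\|h^\dagger\|)$.
\item If $X_1$ is linked with $Z_1$ and $Z_1\succeq Z$, then $X_1\succeq X$.
\end{enumerate}
\end{lem}
\begin{proof}
(a): Put $T=I+(g_{Z'}-g)g^\dagger$. Then $g_{Z'}=Tg$ and
$\|T-I\|\le2\varepsilon\|g^\dagger\|\le\frac12$, so
$\|T^{-1}-I\|\le4\varepsilon\|g^\dagger\|$. Let $X'$ agree with $Z'$ away from
the sink, and put $h_{X'}=hT^{-1}$.

(b): Argue in the same way with $T=I+h^\dagger(h_{X'}-h)$, for which $h_{X'}=hT$,
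and put $g_{Z'}=T^{-1}g$.

(c): Apply (a) to a sequence of representations similar to $Z_1$ and converging
to $Z$. The resulting representations are similar to $X_1$ and converge to $X$.
\end{proof}

\begin{dfn}\label{def:mu}
Let $X$ be a Hilbert representation and $t>0$. Put $X^1=X$. Given a
representation $X^k$ of $Q^k$, let $h=h_{X^k}$ be its map at the sink $i_k$, and
let $P_k$ be the spectral projection of $|h^*|$ for $[t,\infty)$. Obtain
$\widetilde X^k$ from $X^k$ by replacing the space at $i_k$ with $\ran P_k$, and
$h$ with $P_kh$. Put $X^{k+1}=F_{i_k}\widetilde X^k$. The \emph{spectral type of
$X$ at the scale $t$} is
\[
\mu(X,t)=(\dim\ker P_1,\dots,\dim\ker P_N).
\]
We call $t$ \emph{admissible} for $X$ if $t\le(9R)^{-N}$, where
$R=\max(1,\|X\|)$.
\end{dfn}

\begin{pro}\label{pro:trunc}
Let $t$ be admissible for $X$, and let $R=\max(1,\|X\|)$. There is a split
representation $X^{[t]}$ of type $\mu(X,t)$ on the spaces of $X$ such that
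\begin{enumerate}[\upshape(a)]
\item $\|X-X^{[t]}\|\le(9R)^Nt$,
\item $W\succeq X^{[t]}$ whenever $\|W-X\|\le(t/4)^N$.
\end{enumerate}
\end{pro}
\begin{proof}
In Definition~\ref{def:mu}, $P_kh$ has a right inverse of norm at most $1/t$, and
$\|(I-P_k)h\|\le t$. So $\widetilde X^k$ is linked with $X^{k+1}$. The map $g$ of
this pair is an isometry, and therefore $\|X^k\|\le R$ for all $k$.

(a): We construct representations $Y^k$ on the spaces of $X^k$ by downward
induction, starting with $Y^{N+1}=X^{N+1}$. Write $\varepsilon_k=\|Y^k-X^k\|$. If
$\varepsilon_{k+1}\le\frac14$, Lemma~\ref{lem:link}(a) provides
$\widetilde Y^k$ linked with $Y^{k+1}$ and such that
$\|\widetilde Y^k-\widetilde X^k\|\le8R\varepsilon_{k+1}$. Put
\[
Y^k=\widetilde Y^k\oplus(S_k\otimes\ker P_k).
\]
Then $\varepsilon_k\le t+8R\varepsilon_{k+1}$. This gives
$\varepsilon_k\le(9R)^{N-k}t\le\frac19$, so the construction continues down to
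$X^{[t]}:=Y^1$, and (a) holds.

As modules, $F_{i_k}Y^k\cong Y^{k+1}$. Hence $X^{N+1}=Y^{N+1}=0$ by
\eqref{eq:kill}. Linked pairs are preserved by finite direct sums and by
tensoring with a Hilbert space. Theorem~\ref{thm:classical}(a) and downward
induction thus give $Y^k\cong\bigoplus_{l\ge k}M_l^k\otimes\ker P_l$. In
particular, $Y^1$ is split of type $\mu(X,t)$.

(b): Put $W^1=W$. Suppose that $W^k$ acts on the spaces of $X^k$ and
$\|W^k-X^k\|\le(t/4)^{N+1-k}$, where $k\le N$. Since $i_k$ is a sink,
$S_k\otimes\ker P_k$ is a closed subrepresentation of $W^k$. The quotient
$\widetilde W^k$, realized on the spaces of $\widetilde X^k$, satisfies
$\|\widetilde W^k-\widetilde X^k\|\le(t/4)^{N+1-k}$. By
Lemma~\ref{lem:link}(b), it is linked with some $W^{k+1}$ such that
$\|W^{k+1}-X^{k+1}\|\le(t/4)^{N-k}$.

At the end $W^{N+1}=0=Y^{N+1}$. If $W^{k+1}\succeq Y^{k+1}$, then \eqref{eq:sub}
and Lemma~\ref{lem:link}(c) give
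$W^k\succeq\widetilde W^k\oplus(S_k\otimes\ker P_k)\succeq Y^k$. Hence
$W\succeq Y^1$.
\end{proof}

Let $\Lambda(X)$ be the set of types $n$ such that $X\succeq M(n)$.

\begin{cor}\label{cor:lambda}
Let $X$ and $Y$ be Hilbert representations.
\begin{enumerate}[\upshape(a)]
\item $\mu(X,s)\in\Lambda(X)$ for every admissible $s$.
\item $n\in\Lambda(X)$ iff $\mu(X,s)\succeq n$ for all sufficiently small $s$.
\item $X\succeq Y$ iff $\Lambda(Y)\subset\Lambda(X)$, iff
$\mu(Y,t)\in\Lambda(X)$ for all sufficiently small $t$.
\end{enumerate}
\end{cor}
\begin{proof}
For (a), take $W=X$ in Proposition~\ref{pro:trunc}(b). Point (b) follows from
(a), the convergence $X^{[s]}\to X$ and the openness in Lemma~\ref{lem:tri}.
Point (c) follows from transitivity, (a) and the convergence $Y^{[t]}\to Y$.
\end{proof}

\section{Comparison of types}

Our next task is to express $m\succeq n$ numerically. Let $\MM_k$ be the class of
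modules whose types vanish at all indices smaller than $k$. By
Theorem~\ref{thm:classical}, $V\in\MM_k$ iff $\Hom(V,M_j)=0$ for all $j<k$. So
$\MM_k$ is closed under extensions. The same theorem gives
\begin{equation}\label{eq:proj}
\Ext^1(M_k^{(\alpha)},V)=0\qquad(V\in\MM_k,\ \alpha\text{ any cardinal}).
\end{equation}

\begin{dfn}\label{def:dom}
Let $\Pi_k$ be the set of pairs of types $(p,q)=([E],\,be_k+e_l)$ which arise
from exact sequences
\begin{equation}\label{eq:atom}
0\to M_k^{(b)}\to E\to M_l\to0,\qquad l>k,\quad 1\le b<\infty,\quad
E\in\MM_{k+1}.
\end{equation}
Write $m\to_kn$ if there are a type $c$ and cardinals $\alpha_{p,q}$ with
\[
m=c+\sum_{(p,q)\in\Pi_k}\alpha_{p,q}\,p,\qquad
n=c+\sum_{(p,q)\in\Pi_k}\alpha_{p,q}\,q .
\]
Write $m\dom_kn$ if there is a chain
$m=n^{N+1}\to_Nn^N\to_{N-1}\dots\to_kn^k=n$. Thus $\dom_{N+1}$ is equality.
Finally, $\dom$ stands for $\dom_1$.
\end{dfn}

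In \eqref{eq:atom} we have $\Hom(E,M_k)=0$, so $b\le\dim\Ext^1(M_l,M_k)$. Hence
each $\Pi_k$ is finite, and $m\dom n$ says that a certain finite system of linear
equations, whose coefficients depend only on $Q$, is solvable in cardinals.

The relations $\to_k$ and $\dom_k$ are reflexive, and \emph{they are preserved by
sums of arbitrary families}. Tensoring \eqref{eq:atom} with
$\ell^2(\alpha_{p,q})$ and using \eqref{eq:sub}, we get
\begin{equation}\label{eq:easy}
m\dom_kn\implies m\succeq n .
\end{equation}
To prove the converse we first pass to algebra. A module $V$ has a
\emph{filtration of type $n$} if there are submodules
$0=U_0\subset\dots\subset U_N=V$ with $U_l/U_{l-1}\cong M_l^{(n_l)}$.

\begin{lem}\label{lem:transfer}
If $m\succeq n$, then $m=\sum_\gamma[V^\gamma]$ and $n=\sum_\gamma n^\gamma$ for
a family of countable modules $V^\gamma$ having filtrations of types $n^\gamma$.
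\end{lem}
\begin{proof}
Put $H_k=\ell^2(m_k)$ and $H_k'=\ell^2(n_k)$. By Lemma~\ref{lem:tri}, there is a
similarity $G$ from $M(m)$ onto an $n$-triangular $T$. Fix bases in the spaces of
the $M_k$. Then $G_i$, $G_i^{-1}$ and $T_a$ become finite matrices of bounded
operators between the spaces $H_k$ and $H_l'$. Let $\mathcal A$ be the unital
$*$-algebra on $\bigoplus_kH_k\oplus\bigoplus_kH_k'$ generated by these entries
and by the $2N$ coordinate projections. It has countable dimension.

By Zorn's lemma, this Hilbert space is the orthogonal sum of the closures of
cyclic subspaces $D^\gamma=\mathcal Av_\gamma$. Each $D^\gamma$ is the direct sum
of its intersections with the $H_k$ and the $H_k'$. These intersections have at
most countable dimension, which therefore equals the Hilbert dimension of their
closures. Put
\[
V^\gamma=\bigoplus_kM_k\otimes(D^\gamma\cap H_k),\qquad
n_k^\gamma=\dim(D^\gamma\cap H_k').
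\]
The required sums hold. Moreover, $G$ maps $V^\gamma$ isomorphically onto the
restriction of $T$ to $\bigoplus_kM_k\otimes(D^\gamma\cap H_k')$, and this
restriction has a filtration of type $n^\gamma$.
\end{proof}

A \emph{system} $\xi\colon H\to K$ is a finite tuple $(\xi_1,\dots,\xi_w)$ of
linear maps between two vector spaces. Subsystems, quotients and direct sums are
defined in the obvious way. The system is \emph{onto} if $\sum_r\xi_r(H)=K$.

\begin{lem}\label{lem:cut}
An onto system $\xi\colon H\to K$ with $\dim H\le\aleph_0$ has a subsystem $\xi'$
such that both $\xi'$ and $\xi/\xi'$ are direct sums of finite-dimensional onto
systems.
\end{lem}
\begin{proof}
We may assume $\dim H=\aleph_0$. Choose subspaces $K^1\supset K^2\supset\cdots$
of finite codimension in $K$ with zero intersection. The spaces
$H^n=\bigcap_r\xi_r^{-1}(K^n)$ have finite codimension in $H$. Take a basis
$b_1,b_2,\dots$ of $H$ and integers $p_1<p_2<\cdots$ such that $b_1,\dots,b_{p_n}$
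span $H$ modulo $H^n$. For $p_n<x\le p_{n+1}$, subtract from $b_x$ a combination
of $b_1,\dots,b_{p_n}$ so that the result lies in $H^n$. We obtain a basis
$v_1,v_2,\dots$ with $v_x\in H^n$ for all $x>p_n$.

For a set $J$ of indices, let $K(J)$ be the span of all $\xi_rv_x$ with $x\in J$.
Since $K((p_n,\infty))\subset K^n$, every finite-dimensional subspace of $K$
meets $K((x,\infty))$ trivially for large $x$. We can therefore choose
$0=x_0<x_1<\cdots$ recursively so that, with $J_j=(x_{j-1},x_j]$ and $j\ge1$,
\begin{align}
K([1,x_j])\cap K((x_{j+1},\infty))&=0,\label{eq:cut1}\\
K([1,x_j])\cap K((x_j,\infty))&\subset K(J_{j+1}).\label{eq:cut2}
\end{align}
Let $\xi'\colon H'\to K'$ be the subsystem generated by the $v_x$ with $x\in J_j$
and $j$ even. By \eqref{eq:cut1}, the sum $K'=\sum_{j\text{ even}}K(J_j)$ is
direct. So $\xi'$ has the required form.

For $\xi/\xi'$ it remains to check that the spaces $K(J_j)$ with odd $j$ are
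independent modulo $K'$. Suppose that $\sum_jy_j=0$, where $y_j\in K(J_j)$ and
almost all $y_j$ vanish. Put $\sigma_j=y_1+\dots+y_j$ and $\sigma_0=0$. By
\eqref{eq:cut2}, $\sigma_j\in K(J_{j+1})\subset K'$ for odd $j$. Then also
$\sigma_j=\sigma_{j-1}+y_j\in K'$ for even $j$. Hence every $y_j$ lies in $K'$.
\end{proof}

Systems encode extensions. Fix $k<l$, and let $z_1,\dots,z_w$ represent a basis
of $\Ext^1(M_l,M_k)$ in \eqref{eq:delta}. For a system $\xi\colon H\to K$ of $w$
maps, let $E_l(\xi)$ be the module on $(M_k\otimes K)\oplus(M_l\otimes H)$ with
the arrows
\[
\begin{pmatrix}(M_k)_a\otimes I&\sum_r(z_r)_a\otimes\xi_r\\
0&(M_l)_a\otimes I\end{pmatrix}.
\]
The functor $E_l$ is exact and commutes with direct sums. By \eqref{eq:delta},
every module with the submodule $M_k\otimes K$ and the quotient $M_l\otimes H$ is
isomorphic to some $E_l(\xi)$. The space $\Hom(E_l(\xi),M_k)$ is the kernel of
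the connecting map $K^*\to(H^*)^w$, $\varphi\mapsto(\varphi\xi_r)_r$. Hence
\begin{equation}\label{eq:onto}
E_l(\xi)\in\MM_{k+1}\quad\text{whenever $\xi$ is onto.}
\end{equation}

\begin{thm}\label{thm:types}
For any types $m$ and $n$, we have $m\succeq n$ iff $m\dom n$.
\end{thm}
\begin{proof}
We prove three statements by downward induction on $k$. In the first two, $n$ is
a type which vanishes at all indices smaller than $k$.
\begin{itemize}
\item[$(\mathrm A_k)$] If a countable module $V$ has a filtration of type $n$,
then $[V]\dom_kn$.
\item[$(\mathrm B_k)$] If $m\succeq n$, then $m\dom_kn$.
\item[$(\mathrm C_k)$] If $0\to A\to V\to B\to0$ is an exact sequence of
countable modules in $\MM_k$, then $[V]\succeq[A]+[B]$.
\end{itemize}
The theorem is $(\mathrm B_1)$ together with \eqref{eq:easy}. The statements are
trivial for $k=N+1$. Assume that they hold for $k+1$.

\emph{Step 1. For $l>k$ and every onto system $\xi\colon H\to K$ with
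$\dim H\le\aleph_0$, there is a type $v$, vanishing at the indices $\le k$, such
that}
\begin{equation}\label{eq:step}
[E_l(\xi)]\succeq v\to_k(\dim K)e_k+(\dim H)e_l .
\end{equation}
Suppose first that $H$ is finite-dimensional. The subsystems generated by a full
flag in $H$ filter $\xi$, and the factors are onto systems with one-dimensional
domains. By \eqref{eq:onto}, $E_l$ sends each factor either to $M_l$ or to the
middle term of a sequence \eqref{eq:atom}. Let $v$ be the sum of the types of
these modules. Repeated use of $(\mathrm C_{k+1})$ gives \eqref{eq:step}.

In general, Lemma~\ref{lem:cut}, \eqref{eq:onto} and $(\mathrm C_{k+1})$ give
$[E_l(\xi)]\succeq\sum_\gamma[E_l(\xi^\gamma)]$. Here the $\xi^\gamma$ are
finite-dimensional onto systems, and the dimensions of their domains and targets
add up to $\dim H$ and $\dim K$. Choose $v^\gamma$ for $\xi^\gamma$ as above. By
$(\mathrm B_{k+1})$, $[E_l(\xi^\gamma)]\dom_{k+1}v^\gamma$. These relations may be
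summed over $\gamma$, and so may the relations $\to_k$. In view of
\eqref{eq:easy}, $v=\sum_\gamma v^\gamma$ satisfies \eqref{eq:step}.

\emph{Step 2. Proof of $(\mathrm A_k)$.} Let $(U_l)$ be the given filtration. We
construct submodules $W_k\subset\dots\subset W_N$ with $W_l\subset U_l$ and
$U_l/W_l\cong M_k^{(\beta_l)}$. Start with $W_k=0$ and $\beta_k=n_k$.

Given $W_{l-1}$, the module $U_l/W_{l-1}$ has the submodule
$U_{l-1}/W_{l-1}\cong M_k^{(\beta_{l-1})}$ with the quotient $M_l^{(n_l)}$. So it
is isomorphic to $E_l(\xi)$ for a system $\xi\colon H\to K$ with $\dim H=n_l$ and
$\dim K=\beta_{l-1}$. Write $K=K_l\oplus K'$ with $K_l=\sum_r\xi_r(H)$. Then
\[
U_l/W_{l-1}\cong E_l(\xi^l)\oplus(M_k\otimes K'),
\]
where $\xi^l\colon H\to K_l$ is onto. Let $W_l$ be the preimage of $E_l(\xi^l)$,
and put $\beta_l=\dim K'$.

We arrive at $n_k=\beta_N+\sum_{l>k}\dim K_l$. By \eqref{eq:onto}, all $W_l$
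belong to $\MM_{k+1}$. By \eqref{eq:proj}, $V\cong W_N\oplus M_k^{(\beta_N)}$.
Let $v^l$ be given by Step~1 for $\xi^l$, and put $v=\sum_lv^l$. Then
$(\mathrm C_{k+1})$ yields $[W_N]\succeq\sum_l[E_l(\xi^l)]\succeq v$. So
$[W_N]\dom_{k+1}v$ by $(\mathrm B_{k+1})$, and
\[
[V]=\beta_Ne_k+[W_N]\dom_{k+1}\beta_Ne_k+v\to_kn .
\]

\emph{Step 3. Proof of $(\mathrm B_k)$.} Apply $(\mathrm A_k)$ to the modules
from Lemma~\ref{lem:transfer} and sum over $\gamma$.

\emph{Step 4. Proof of $(\mathrm C_k)$.} Write $A=A_0\oplus A_1$ and
$B=B_0\oplus B_1$, where $A_0,B_0$ are sums of copies of $M_k$ and
$A_1,B_1\in\MM_{k+1}$. Let $V_1\subset V$ be the preimage of $B_1$. Then
$V_1\in\MM_k$, so $V\cong V_1\oplus B_0$ by \eqref{eq:proj}. The module $V_1/A_0$
has the submodule $A_1$ with the quotient $B_1$. Hence it lies in $\MM_{k+1}$,
and $[V_1/A_0]\succeq[A_1]+[B_1]$ by $(\mathrm C_{k+1})$. By
Theorem~\ref{thm:classical}(c) applied to $V_1/A_0$, the module $V_1$ has a
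filtration of type $[A_0]+[V_1/A_0]$. Now $(\mathrm A_k)$ and \eqref{eq:easy}
give $[V_1]\succeq[A_0]+[V_1/A_0]\succeq[A]+[B_1]$. Adding $[B_0]$ ends the
proof.
\end{proof}

\section{Closures of orbits}\label{sec:main}

It remains to condense the function $\mu(X,\cdot)$ into finitely many cardinals.

\begin{dfn}
Let $m$ and $d$ be types, each $d_k$ being either finite or an uncountable
cardinal of countable cofinality. Let $\Sigma(m,d)$ consist of the types $m+v$
such that, for some integer $r\ge0$,
\[
v_k=rd_k\ \text{ if $d_k$ is finite},\qquad v_k<d_k\ \text{ if $d_k$ is infinite}.
\]
The pair $(m,d)$ is a \emph{signature} of $X$ if $\Lambda(X)$ is the set of all
$n$ such that $n'\dom n$ for some $n'\in\Sigma(m,d)$.
\end{dfn}

For instance, $(m,0)$ is a signature of $M(m)$. Signatures need not be unique.

\begin{pro}\label{pro:sig}
Every Hilbert representation has a signature.
\end{pro}
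\begin{proof}
By Theorem~\ref{thm:types}, there are finite matrices
$\mathsf A,\mathsf B,\mathsf C,\mathsf D$ of nonnegative integers such that
$m\succeq n$ iff some vector $x$ of cardinals satisfies
\begin{equation}\label{eq:system}
\mathsf Ax=\mathsf Bx,\qquad\mathsf Cx=m,\qquad\mathsf Dx=n .
\end{equation}
We call $x$ a \emph{witness}. Say that a sequence of cardinals is \emph{steady}
if its terms are all finite or all infinite, and it is constant or strictly
increasing. Every sequence of cardinals has a steady subsequence.

Choose admissible $t_r\to0$ so that each coordinate of $m^r=\mu(X,t_r)$
($r\ge0$) is steady. By Corollary~\ref{cor:lambda}, after omitting finitely many
terms with $r\ge1$, we have $m^r\succeq m^0$ for all $r$. Choose witnesses $x^r$
of these relations for $r\ge1$. Passing to a subsequence that keeps $m^0$, we may
assume that each coordinate of $x^r$ is steady as well. By the same corollary,
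$n\in\Lambda(X)$ iff $m^r\succeq n$ for some $r\ge1$.

Let $J$ be the set of indices at which the $m^r$ are infinite. Write
$m^r=u^r+f^r$, with $u^r$ supported on $J$ and $f^r$ off $J$. Similarly, write
$x^r=\hat x^r+y^r$, where $\hat x^r$ carries the infinite coordinates and $y^r$
the finite ones. A sum in \eqref{eq:system} which involves an infinite coordinate
of $x^r$ is infinite and does not depend on $y^r$. Any other sum depends on $y^r$
only. Thus $\hat x^r$ is a witness of
\begin{equation}\label{eq:inf}
u^r\succeq u^0 .
\end{equation}

Let $z$ and $\omega$ be obtained from $\hat x^r$ and $u^r$ by replacing every
nonzero entry with $\aleph_0$. They do not depend on $r$. Consider a finite
integer combination $y=\sum_{r\ge1}c_ry^r$ with $\sum_rc_r=0$ and $y\ge0$, and
put $g=\sum_rc_rf^r$. Substitute $z+y$ in \eqref{eq:system}. The sums which were
infinite now equal $\aleph_0$, and the others are computed by linearity. In
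particular, off $J$ we get $\mathsf Cy=g$ and $\mathsf Dy=\sum_rc_rf^0=0$. So
$g\ge0$, and $z+y$ is a witness of $\omega+g\succeq\omega$. It follows that
$w+g\succeq w$ for every type $w$ which is infinite on $J$.

Put $f=f^2-f^1$. Each coordinate of $y^r$ is constant or strictly increasing.
Hence $(y^l-y^1)-r(y^2-y^1)$ is nonnegative if $l$ is large compared with $r$,
and nonpositive if $r$ is large compared with $l$. For every type $u$ which is
infinite on $J$, we conclude that
\begin{align}
u+f^l&\succeq u+f^1+rf&&\text{for fixed $r$ and large $l$},\label{eq:p1}\\
u+f^1+rf&\succeq u+f^l&&\text{for fixed $l$ and large $r$}.\label{eq:p2}
\end{align}

Let $J'$ be the set of $k\in J$ for which $u_k^r$ strictly increases. Put
$m=m^1$. Put $d_k=\sup_ru_k^r$ for $k\in J'$, and $d_k=f_k$ for all other $k$.
The members of $\Sigma(m,d)$ are the types $u^1+v+f^1+rf$, where $v$ is supported
on $J'$ and $v_k<d_k$ there. For $l\ge1$, the type $u^l$ has the form $u^1+v$. So
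\eqref{eq:p2} gives $n'\succeq m^l$ for some $n'\in\Sigma(m,d)$.

Conversely, fix $v$ and $r$. For large $l$, \eqref{eq:inf} gives
\[
u^l=u^l+u^1+v\succeq u^0+u^1+v=u^1+v .
\]
Together with \eqref{eq:p1}, this yields $m^l\succeq u^1+v+f^1+rf$. Hence
$\Sigma(m,d)\subset\Lambda(X)$, and $(m,d)$ is a signature of $X$.
\end{proof}

We can now state the main result.

\begin{thm}\label{thm:main}
Let $Q$ be a Dynkin quiver, let $\HH$ be any family of Hilbert spaces, and let
$X,Y\in\Rep(\HH)$ have signatures $(m,d)$ and $(m',d')$. The following conditions
are equivalent:
\begin{enumerate}[\upshape(a)]
\item $Y\in\overline{\OO(X)}$,
\item for each sufficiently small $t>0$, one has $\mu(X,s)\dom\mu(Y,t)$ for all
sufficiently small $s>0$,
\item for every $n'\in\Sigma(m',d')$ there is $n\in\Sigma(m,d)$ with $n\dom n'$.
\end{enumerate}
Moreover, if $R=\max(1,\|Y\|)$ and $0<t\le(9R)^{-N}$, then
\begin{align*}
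\dist(Y,\OO(X))<(t/4)^N&\implies\mu(Y,t)\in\Lambda(X),\\
\mu(Y,t)\in\Lambda(X)&\implies\dist(Y,\OO(X))\le(9R)^Nt .
\end{align*}
\end{thm}
\begin{proof}
By Corollary~\ref{cor:lambda} and Theorem~\ref{thm:types}, each of the three
conditions is equivalent to $\Lambda(Y)\subset\Lambda(X)$. The two implications
are points (b) and (a) of Proposition~\ref{pro:trunc}, applied to $Y$.
\end{proof}

\begin{exm}\label{exm:chain}
Consider chains of operators $\HH_0\to\HH_1\to\dots\to\HH_\ell$. The
indecomposable modules are the intervals $[a,b]$, which we identify with unit
types. The pairs $(p,q)$ of Definition~\ref{def:dom} are the replacements
\[
[a,d]+[b,c]\ \rightsquigarrow\ [b,d]+[a,c]\qquad(a<b\le c+1\le d),
\]
where $[c+1,c]=0$. Such a pair belongs to $\Pi_k$ when $M_k=[b,d]$. For two
operators $\HH_0\xrightarrow{A}\HH_1\xrightarrow{B}\HH_2$ there are five of them.

(i) Let $m^r=\aleph_0([0,2]+[0,0]+[1,1])+r[0,1]$, with $r$ finite. In $M(m^r)$
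the operators $A$, $B$ and $BA$ have closed ranges, and their ranks, nullities
and defects do not depend on $r$. So the indices of \cite{N} for these operators
do not detect $r$. However, no replacement consumes $[2,2]$, and $[1,2]$ is
consumed only when $[2,2]$ is created. Between two types $m^r$ and $m^{r'}$ we
can therefore use only $[0,1]\rightsquigarrow[1,1]+[0,0]$. Thus
$m^r\succeq m^{r'}$ iff $r\ge r'$.

(ii) Let $X_j$ be the chain $\ell^2\to\ell^2\oplus\ell^2\oplus\C^j\to\ell^2$ with
$Ax=(x,0,0)$ and $B(x,y,z)=Dx+y$, where $D=\operatorname{diag}(1/n)$. Put
\[
m=\aleph_0([0,1]+[1,2])+j[1,1],\qquad d=[0,2]+[1,1].
\]
Truncating $D$ to its first $r$ entries gives a split representation of type
$m+rd$. These truncations converge to $X_j$, and they lie in
$\overline{\OO(X_j)}$ by \eqref{eq:sub}. By Lemma~\ref{lem:tri}, $(m,d)$ is a
signature of $X_j$. Since $[0,0]$ and $[2,2]$ are never consumed, the only
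replacement available between such types is
$[0,2]+[1,1]\rightsquigarrow[1,2]+[0,1]$. It preserves the difference $j$ between
the multiplicities of $[1,1]$ and $[0,2]$. Hence $X_j\succeq X_{j'}$ only if
$j=j'$, although both multiplicities grow without bound. This is the kind of
information carried by the integer part of $d$.
\end{exm}

\begin{exm}\label{exm:D4}
Let $Q$ be $D_4$ with all arrows pointing to the centre. Denote indecomposable
modules by their dimension vectors:
\begin{gather*}
G=(2;1,1,1),\qquad C=(1;1,0,0),\qquad D=(1;0,1,1),\\
S=(1;0,0,0),\qquad V=(1;1,1,1).
\end{gather*}
Letting three distinct lines in a plane merge, first two and then all three, we
see that $G\succeq C+D\succeq S+V$. Therefore
\[
\aleph_0G+C\succeq\aleph_0(C+D)+C=\aleph_0(C+D)\succeq\aleph_0(S+V).
\]
The resulting relation between the first and the last type is not a sum of
finite-dimensional ones. Indeed, the three outer dimensions of $rG+C$ are not all
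equal, while those of $r'S+r''V$ are.
\end{exm}

\section{Application: a single operator}\label{sec:one}

Let $Q=A_2$, so that a representation is an operator $A\colon\HH\to\KK$ between
two Hilbert spaces. Here $M_1=(0\to\C)$, $M_2=(\C\xrightarrow{1}\C)$ and
$M_3=(\C\to0)$. The only pair in Definition~\ref{def:dom} is $(e_2,e_1+e_3)$. So
$m\dom n$ iff, for some cardinal $\alpha$,
\begin{equation}\label{eq:A2}
m_2=n_2+\alpha,\qquad n_1=m_1+\alpha,\qquad n_3=m_3+\alpha .
\end{equation}
Write $\mathsf E_T$ for the spectral measure of $T$, and put
\[
\nu(A,t)=\bigl(\operatorname{rank}\mathsf E_{|A^*|}[0,t),\
\operatorname{rank}\mathsf E_{|A|}[t,\infty),\
\operatorname{rank}\mathsf E_{|A|}[0,t)\bigr).
\]
Definition~\ref{def:mu} gives $\mu(A,t)=\nu(A,t)$ for $t\le1$. For small $t$ the
first and third entries are Niemiec's indices $\iota_f(A)$ and $\iota_i(A)$ (cf.\
\cite[Proposition 2.5]{N}). The supremum of the second entry is $\iota_r(A)$, and
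it is attained iff $\iota_b(A)=1$.

Apply Theorem~\ref{thm:main}(b) to $A$ and $C$, with $m=\nu(A,s)$ and
$n=\nu(C,t)$. The first equation in \eqref{eq:A2} amounts to conditions (a) and
(b) of \cite[Theorem 3.9]{N}, and the other two to its condition (c). A common
$\alpha$ then exists because $m_1+m_2=n_1+n_2$ and $m_2+m_3=n_2+n_3$. Namely, if
$n_2<m_2$, the solution of the first equation works. If $n_2=m_2$, take the
cardinal from (c) when $m_2$ is infinite and not smaller than it, and take $0$
otherwise. Thus we recover Niemiec's theorem.

In this case the distance estimates can be made exact. For $A=I$, distances of
this kind were studied in \cite{Bou,Ro}.

\begin{pro}
For bounded operators $A,C\colon\HH\to\KK$, the distance from $C$ to $\OO(A)$ is
the infimum of those $t>0$ for which \eqref{eq:A2} holds with $m=\nu(A,s)$ and
$n=\nu(C,t)$, for some $s>0$ and some cardinal $\alpha$.
\end{pro}
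\begin{proof}
Let $P=\mathsf E_{|C|}[t,\infty)$, $V=\ran P$ and $W=C(V)$. The operator $CP$ is
split of type $\nu(C,t)$, and $\|C-CP\|\le t$. So $\nu(C,t)\in\Lambda(A)$ implies
$\dist(C,\OO(A))\le t$.

Suppose that $\|A'-C\|<t$. Then the corner $A'_0\colon V\to W$ of $A'$ is
invertible. Block elimination gives $A'\cong A'_0\oplus D$ for some
$D\colon V^\perp\to W^\perp$. Since $D\cong\varepsilon D$ for all
$\varepsilon>0$, we get $A'\succeq CP$. Hence $\dist(C,\OO(A))<t$ implies
$\nu(C,t)\in\Lambda(A)$.

The case $C=A$ shows that $\nu(A,s)\in\Lambda(A)$ for all $s>0$. By
Corollary~\ref{cor:lambda}(b) and Theorem~\ref{thm:types}, the condition in the
statement therefore means precisely that $\nu(C,t)\in\Lambda(A)$.
\end{proof}

\section{Application: a counterpart of Gabriel's theorem}

Call $X$ and $Y$ \emph{approximately similar} if $X\succeq Y$ and $Y\succeq X$.
On a fixed family of spaces this means that their orbits have the same closure.

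\begin{thm}\label{thm:gabriel}
A finite connected quiver is Dynkin iff its representations on separable
\textup(finite- or infinite-dimensional\textup) Hilbert spaces form only
countably many classes of approximate similarity.
\end{thm}
\begin{proof}
Let $Q$ be Dynkin. In a signature $(m,d)$ of a separable representation, all
$m_k$ are at most $\aleph_0$ and all $d_k$ are finite. There are countably many
such pairs. Representations with a common signature are approximately similar by
Corollary~\ref{cor:lambda}(c).

If $Q$ is not Dynkin, there is a nonzero dimension vector $v$ with
$\sum_iv_i^2\le\sum_{a\colon i\to j}v_iv_j$ (see \cite{BGP}). Scalars act
trivially, so every orbit of dimension vector $v$ has positive codimension.
Hence there are uncountably many orbits. An orbit of an algebraic group is open
in its closure, so different orbits have different closures.
\end{proof}

In particular, for no other connected quiver can the orbit closures in separable
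spaces be labelled by finite tuples of countable cardinals.

Finally, Brenner's decomposition of three subspaces into nine elementary systems
can fail in infinite dimensions (see \cite{EW2}). It always holds approximately.

\begin{cor}
Every triple of closed subspaces of a Hilbert space is a limit, in the norm of
the orthogonal projections, of triples similar to finite direct sums of systems
$\mathcal S\otimes\ell^2(\alpha)$. Here $\mathcal S$ runs over the nine
finite-dimensional indecomposable systems of three subspaces.
\end{cor}
\begin{proof}
The three inclusions form a representation $X$ of $D_4$. The arrows $T$ of
$X^{[t]}$ converge to these isometries. So they are bounded below for small $t$,
and the projections $T(T^*T)^{-1}T^*$ onto their ranges converge to the given
ones. The representation $X^{[t]}$ is split, and only the nine indecomposable
modules with injective arrows can occur in it.
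\end{proof}

\end{document}
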